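# The unbounded scale memory of a log-normal turbulent cascade model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the coarse-grained dissipation of the binary log-normal cascade is an Ornstein-Uhlenbeck process in scale. We treat this model exactly. The Chapman-Kolmogorov equation fails for every triple of scales, and no choice of sampling scales gives a Markov chain of any finite order. All Kramers-Moyal coefficients beyond the first vanish, with step-size exponents that we determine. For the drift we obtain an exact formula. Its weak-intermittency limit reproduces a combination of the published drift and diffusion fits to about 4%.

---

Random multiplicative cascades are the standard phenomenological model for the intermittent dissipation of fully developed turbulence [1,2]. We use the binary log-normal version, set the integral length to one, and place independent cascades on $[0,1)$ and $[1,2)$. A *cell* $c$ of generation $k\ge1$ is a dyadic interval of length $2^{-k}$. It carries an independent weight $q_c$, where $\ln q_c$ is Gaussian with mean $-\sigma^2/2$ and variance $\sigma^2>0$. Its bare mass $w(c)$ is $2^{-k}$ times the product of the weights of $c$ and its ancestors. With

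$$
\alpha=\frac{2\ln2}{\sigma^2},\qquad s_*=\frac{\alpha+1}{2},\qquad \zeta(s)=\frac{s(\alpha+1-s)}{\alpha},\tag{1}
$$

$\ln w(c)$ has mean $-k\sigma^2s_*$ and variance $k\sigma^2$, and $\langle w(c)^s\rangle=2^{-k\zeta(s)}$.

As the number $J$ of cascade steps tends to infinity, the dissipation converges to a random measure $\mu$. It is non-zero exactly when $\alpha>1$ [3], which we assume throughout. The realistic value $\sigma=0.42$ gives $\alpha=7.86$. Spatial homogeneity is restored by drawing the observation point $x$ uniformly from $[\frac12,\frac32]$. For $r=e^{-l}\le1$ the observables are

$$
M(r)=\mu\big([x-\tfrac r2,x+\tfrac r2]\big),\qquad \bar\varepsilon=\frac{M(r)}{r},\qquad \bar y(l)=\ln\bar\varepsilon-\langle\ln\bar\varepsilon\rangle .\tag{2}
$$

The Kramers-Moyal coefficients $D^{(n)}$ are the limits, as $h\downarrow0$, of

$$
D^{(n)}_h(y,l)=\frac1{n!\,h}\Big\langle[\bar y(l+h)-\bar y(l)]^n\,\Big|\,\bar y(l)=y\Big\rangle .\tag{3}
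$$

Helium jet data have been described by a Markov process for $\bar y$ with linear drift [4,5]. Cleve and Greiner [6] simulated the model (2) with $J=10$ and found the Chapman-Kolmogorov equation to be obeyed very closely. Their fits gave

$$
D^{(1)}\approx\gamma(l)\,y,\qquad D^{(2)}\approx D\approx0.04,\qquad D^{(n\ge3)}\approx0,\tag{4}
$$

with $\gamma$ between $0.08$ and $0.19$. Schmitt [7] later derived a Langevin equation for a bare continuous cascade, and noted that the grounds for a Markov property of the coarse-grained field are less clear. Cleve, Schmiegel and Greiner [8] showed that coarse-graining a homogeneous multifractal field produces the observed correlations between breakdown coefficients. For velocity increments, the Markov property is usually claimed only for steps above a Markov-Einstein length [9], and recent numerical work finds a longer memory in intermittent events [10]. To our knowledge it has remained undecided whether the model (2) is Markovian for some step size or at some higher order, and its coefficients (3) have not been derived.

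We answer these questions as follows. Take any $n\ge1$ and any scales $1\ge r_0>r_1>\dots>r_{n+1}>0$, and write $\bar y_i=\bar y(-\ln r_i)$. Then the Markov property of order $n$ fails:

$$
p(\bar y_{n+1}|\bar y_n,\dots,\bar y_1,\bar y_0)\ne p(\bar y_{n+1}|\bar y_n,\dots,\bar y_1).\tag{5}
$$

The weaker Chapman-Kolmogorov equation also fails, for every triple of scales:

$$
p(\bar y_2|\bar y_0)\ne\int p(\bar y_2|\bar y_1)\,p(\bar y_1|\bar y_0)\,d\bar y_1 .\tag{6}
$$

Both inequalities hold on sets of positive measure. At given scales they also hold for all sufficiently large finite $J$.

For every $y$, every $l\ge0$ and every $n\ge2$,

$$
(-1)^nD_h^{(n)}(y,l)=h^{\zeta(\min\{n,s_*\})-1+o(1)}\qquad(h\downarrow0).\tag{7}
$$

The exponent is positive, so $D^{(n)}=0$. For $\sigma=0.42$ it equals $0.75$, $1.24$ and $1.47$ for $n=2,3,4$, and it stays at $1.50$ for all $n\ge5$. The drift survives the limit:

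$$
D^{(1)}(y,l)=\Big\langle\frac1{\bar\varepsilon}\Big\rangle^{\!*}-e^{-y-\langle\ln\bar\varepsilon\rangle}\,\frac{p^*(y)}{p(y)} .\tag{8}
$$

Here $p$ is the density of $\bar y(l)$. The star denotes the ensemble in which the weights of all cells containing the window edge $x_+=x+r/2$ are multiplied by $e^{\sigma^2}$. The centring constant in (2) is left unchanged.

Finally, the memory is not confined to rare events. Let $\alpha>3$ and $r<1$. Let $\Delta_+$ and $\Delta_-$ be the increments of $\bar y$ from scale $r+2\delta$ to $r$, and from $r$ to $r-2\delta$. For every $y$,

$$
\lim_{\delta\downarrow0}\ \mathrm{Corr}\big(\Delta_+,\Delta_-\,\big|\,\bar y(l)=y\big)=2e^{-\sigma^2}-1 .\tag{9}
$$

This is $0.68$ for $\sigma=0.42$, whereas any Markov process gives zero.

The proofs take four steps. From the literature we need the decomposition $\mu(c)=w(c)Z_c$. The factor $Z_c>0$ depends only on the weights below $c$, and has the law of the total mass $Z$ of one cascade. Moreover $\langle Z\rangle=1$, and $\langle Z^s\rangle<\infty$ for all real $s<\alpha$; see [3] for positive and [11] for negative orders. Since $\zeta(s)>1$ for $1<s<\alpha$, the sum of $\langle\mu(c)^s\rangle$ over a generation tends to zero. Hence $\mu$ has no atoms.

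One elementary estimate will be used twice. Fix a cell $c\subset[0,1)$ of generation $k$ and condition on $\ln w(c)=vk$, where $|v|\ge v_0>0$. Then, for a constant $K=K(v_0,\sigma)$,

$$
P\Big(\mu([0,1)\setminus c)\le K\max\{1,w(c)\}\ \Big|\ w(c)\Big)\ge\tfrac12 .\tag{10}
$$

To see this, let $w_0=1,w_1,\dots,w_{k-1}$ be the bare masses of the ancestors of $c$. The mass outside $c$ is the sum of the $w_i$, each multiplied by an independent factor of mean $\frac12$. Under the conditioning, $\ln w_i$ is Gaussian with mean $vi$ and variance at most $\sigma^2\min\{i,k-i\}$. Put $\theta=\min\{1,v_0/\sigma^2\}$. By subadditivity, the moment of order $\theta$ of the outside mass is at most $\max\{1,w(c)\}^\theta\sum_{i\ge0}e^{-\theta v_0i/2}$. Markov's inequality gives (10).

**Step one** finds the probability that several parts of the window are strongly dissipative at once. A large mass $t$ in one interval has probability of order $t^{-\alpha}$ [12]. We show that a single peak on the common edge of two intervals loads both of them, with probability about $t^{-\alpha-1}$. This is more likely than two separate peaks, so loaded neighbours pair up.

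For $0\le i\le n$, let the *shell* $S_i$ be the window of length $r_i$ minus that of length $r_{i+1}$. Let $S_{n+1}$ be the innermost window, and put $B_i=\mu(S_i)$. Choose $k_0$ so that every component of every shell is longer than $3\cdot2^{-k_0}$, and call the cells of generation $k_0$ *blocks*. A block contains at most one window edge, and every shell has a block in its interior.

We first claim that

$$
\Big\langle\prod_iB_i^{s_i}\Big\rangle<\infty\qquad\text{if } 0\le s_i<\alpha\ \text{ and }\ s_i+s_{i+1}<\alpha+1\ \text{ for all } i.\tag{11}
$$

A related mixed moment of two adjacent intervals enters the tail analysis of Barral and Jin [13]. To prove (11), split each $B_i$ over the finitely many blocks. The weights of generations up to $k_0$ factor out and have all moments. Given $x$, what remains is independent between blocks. It therefore suffices to bound $\langle\mu([0,u])^s\mu([u,1])^{s'}\rangle$ uniformly in $u$, for $0\le s,s'<\alpha$ and $s+s'<\alpha+1$.

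Let $c_k$ be the sibling of the generation-$k$ cell containing $u$. These cells tile $[0,1)\setminus\{u\}$, and each lies on one side of $u$. The $Z_{c_k}$ are independent of one another and of all the $w(c_k)$. Condition on the latter and put $W=\sum_kw(c_k)$. The two masses are then independent. Minkowski's inequality, or Jensen's for exponents below one, bounds the conditional moment by $\mathrm{const}\cdot W^{s+s'}$. With $s''=\max\{1,s+s'\}$ we have $\|W\|_{s''}\le\sum_k2^{-k\zeta(s'')/s''}$. This is finite because $\zeta>0$ on $(0,\alpha+1)$, and (11) follows.

Now take a set $\mathcal I\subset\{0,\dots,n+1\}$ and split it into maximal runs of consecutive indices. Give a run of length $m$ the cost $\kappa_m$, where

$$
\kappa_{2j}=j(\alpha+1),\qquad\kappa_{2j+1}=j(\alpha+1)+\alpha ,\tag{12}
$$

and let $\kappa(\mathcal I)$ be the total cost. In (11) use the exponents $\theta\alpha,\theta,\theta\alpha,\dots$ along each run and zero elsewhere, and let $\theta\uparrow1$. Markov's inequality gives

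$$
P(B_i\ge t\text{ for all }i\in\mathcal I)\le t^{-\kappa(\mathcal I)+o(1)}\qquad(t\to\infty).\tag{13}
$$

We need the matching lower bound at the level of densities. There is a measure $\nu_t$ for the coordinates outside $\mathcal I$, carried by values in $[0,\frac12]$, such that

$$
\text{law of }(B_i/t)_{i=0}^{n+1}\ \ge\ \big(\text{Lebesgue measure on }[1,9]^{\mathcal I}\big)\otimes\nu_t,\qquad\|\nu_t\|\ge t^{-\kappa(\mathcal I)-o(1)}.\tag{14}
$$

For the proof, let $k_1$ and $k_2$ be the integer parts of $2\ln t/[(\alpha-1)\sigma^2]$ and $2\ln t/[(\alpha+1)\sigma^2]$. For fixed $\lambda>0$, the bare mass $w$ of a generation-$k$ cell satisfies

$$
P(\lambda t\le w\le2\lambda t)=t^{o(1)}\exp\Big[-\frac{(\ln t+k\sigma^2s_*)^2}{2k\sigma^2}\Big]=
\begin{cases}2^{-k_1}\,t^{-\alpha+o(1)},&k=k_1,\\ t^{-\alpha-1+o(1)},&k=k_2.\end{cases}\tag{15}
$$

Divide every run into adjacent pairs and at most one single index. Assign a *host* cell to each. For a single index $i$, fix a block in the interior of $S_i$; the host may be any of its $2^{k_1}$ descendants of generation $k_0+k_1$. For a pair $(i,i+1)$, the host is the cell of generation $k_0+k_2$ containing the common edge $x+r_{i+1}/2$. Different hosts lie in different blocks.

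Fix $k_3$ with $2^{k_3}\ge4(n+2)$, and cut each host into $2^{k_3}$ equal subcells. For a set of $x$ of probability at least $\frac12$, no common edge falls in the first or last subcell of its host. For such $x$, each $i\in\mathcal I$ has a first or last subcell $d_i$ of its host with $d_i\subset S_i$. Now impose three conditions.

(a) All weights of generations up to $k_0$ lie in $[1,2]$, and $Z_C\le2$ for every block $C$ without a host.

(b) Each host $c$, lying in the block $C$, has $\lambda t\le w(c)/w(C)\le2\lambda t$ and $\mu(C\setminus c)\le Kw(c)$.

(c) In each host $c$, the mass outside the $d_i$ is at most $Kw(c)$, and $K^{-1}\le\mu(d_i)/[q_{d_i}w(c)]\le K$.

These conditions involve disjoint sets of weights, and none involves the $q_{d_i}$. For large $K$, the probabilities of (a) and (c) are bounded below independently of $t$. The probability of (b) is bounded below by (15) and (10). The slopes $v$ in (10) tend to $(\alpha\mp1)\sigma^2/2>0$, so $K$ can be chosen independently of $\lambda$.

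Under (a) we have $2^{-k_0}\le w(C)\le1$. The total mass outside the $d_i$ is therefore at most $\mathrm{const}+4(n+2)K\lambda t$. For small $\lambda$ and large $t$ this is below $t/2$.

Condition on $x$ and on all weights except the $q_{d_i}$. The $B_i$ with $i\notin\mathcal I$ are then fixed and below $t/2$. For $i\in\mathcal I$, $B_i/t$ is an affine function of $q_{d_i}$ alone, with intercept in $[0,\frac12)$ and slope between two positive constants. The joint density of these variables is thus bounded below on $[1,9]^{\mathcal I}$ by a positive constant.

On this cube $d_i$ carries more than half of $B_i$, so different choices of hosts give disjoint events. Summing over the choices cancels the factors $2^{-k_1}$ in (15). Each single index contributes $t^{-\alpha-o(1)}$ and each pair $t^{-\alpha-1-o(1)}$, which proves (14).

**Step two** turns the pairing into memory. Whether the outermost shell is loaded decides how a run of loaded shells pairs up, and this parity is felt at the other end of the run, however long it is.

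Prescribing $\bar y_1,\dots,\bar y_n$ is the same as prescribing

$$
U=(B_1,\dots,B_{n-1},B_n+B_{n+1})/t .
$$

Equality in (5) would make $B_0$ and $(B_n,B_{n+1})$ independent given $U$. Let $E_0$ be the sure event, and put $E_1=\{B_0\ge4t\}$, $F_0=\{B_n\ge t\}$ and $F_1=\{B_{n+1}\ge t\}$. Let $f_{ab}$ be the density of the measure $P(U\in du,\,E_a,\,F_b)$. Conditional independence would imply

$$
f_{00}f_{11}=f_{10}f_{01}\quad\text{almost everywhere.}\tag{16}
$$

For $U$ in the cube $Q=[2,3]^n$, the four events force $B_i\ge t$ on the index sets

$$
\begin{aligned}
\mathcal I_{00}&=\{1,\dots,n\},&\mathcal I_{11}&=\{0,\dots,n-1\}\cup\{n+1\},\\
\mathcal I_{10}&=\{0,\dots,n\},&\mathcal I_{01}&=\{1,\dots,n-1\}\cup\{n+1\}.
\end{aligned}
$$

By (13), $\int_Qf_{ab}\le t^{-\kappa(\mathcal I_{ab})+o(1)}$. By (14), $f_{ab}\ge t^{-\kappa(\mathcal I_{ab})-o(1)}$ uniformly on $Q$, since the unloaded member of $B_n+B_{n+1}$ shifts the last coordinate by at most $\frac12$. Together with the Cauchy-Schwarz inequality these bounds give

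$$
\Big(\int_Q\sqrt{f_{00}f_{11}}\Big)^2=t^{-2\kappa_n-\alpha+o(1)},\qquad
\Big(\int_Q\sqrt{f_{10}f_{01}}\Big)^2=t^{-\kappa_{n+1}-\kappa_{n-1}-\alpha+o(1)} .\tag{17}
$$

But $2\kappa_n-\kappa_{n+1}-\kappa_{n-1}=(-1)^{n+1}(\alpha-1)\ne0$. So (16) fails for large $t$, and (5) is proved. The size of the mismatch between the exponents depends neither on $n$ nor on the scales.

For (6) take $n=1$. Given $(B_1,B_2)$, draw $B_0'$ from the conditional law of $B_0$ given the sum $B_1+B_2$ only. The Chapman-Kolmogorov equation says that $(B_0'+B_1,B_2)$ and $(B_0+B_1,B_2)$ have the same law. With $\psi(v)=\min\{(v/t-3)_+,1\}$, the quantity

$$
T=\big\langle[\psi(B_0+B_1)-\psi(B_1)]\,\mathbf 1\{B_2\ge t\}\big\rangle
$$

would then equal its counterpart $T'$ formed with $B_0'$.

The square bracket is at most $\mathbf 1\{B_0\ge t\}+B_0B_1/t^2$. Apply (13) with $\mathcal I=\{0,2\}$ to the first term, and (11) with exponents $(1,1,s)$, $s\uparrow\alpha$, to the second. This gives

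$$
T\le t^{-2\alpha+o(1)}+t^{-\alpha-2+o(1)} .\tag{18}
$$

In $T'$ the bracket is non-negative. It equals one when $2\le U\le3$, $B_2\ge t$ and $B_0'\ge4t$. The density $f$ of $U$ satisfies $\int_2^3f\le t^{-\alpha+o(1)}$, and $\int_2^3f^{-1}\ge1/\int_2^3f$. Hence

$$
T'\ge\int_2^3\frac{f_{10}f_{01}}{f}\,du\ge\frac{t^{-2\alpha-1-o(1)}}{\int_2^3f}\ge t^{-\alpha-1-o(1)} .\tag{19}
$$

Since $\alpha>1$, we have $T'>T$ for large $t$. This proves (6).

To pass to finite $J$, fix $x$ and all weights except that of one block inside each shell. The $B_i$ are then independent affine functions of log-normal variables, which also shows that all the densities used above exist. As $J\to\infty$ the intercepts and slopes converge almost surely, the slopes to positive limits. By Scheffé's lemma the law of $(B_0,\dots,B_{n+1})$ converges in total variation. Joining two laws conditionally independently over a common marginal is continuous in this norm. Equality in (5) or (6) for infinitely many $J$ would therefore pass to the limit, which is impossible.

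**Step three** treats small scale steps. Let $G$ be the mean of the four first-generation variables $\ln q_c+\sigma^2/2$. It has the centred Gaussian density $\phi$ of variance $\sigma^2/4$, and it is independent of $x$ and $e^{-G}\mu$. For any function $\Phi$ of mass ratios, therefore,

$$
p(y)\,\langle\Phi\,|\,\bar y=y\rangle=\langle H\Phi\rangle,\qquad H=\phi(y-\bar y+G).\tag{20}
$$

The factor $H$ is bounded and strictly positive, and (20) defines the conditional averages for every $y$.

Put $M=M(r)$, $M'=M(re^{-h})$, $B=M-M'$ and $\xi=\ln(M/M')$. The increment in (3) is $\langle\xi\rangle-\xi$. Note that $\xi\ge0$, which is Novikov's bound on breakdown coefficients [1].

Now take blocks shorter than $r/8$. For small $h$, the two strips that carry $B$ are covered by four cells of length comparable to $h$. They lie outside the block containing $x$, whose mass bounds $M'$ from below. Factoring out the upper weights as before, and using the negative moments of $Z$, we obtain

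$$
\langle(B/M')^s\rangle\le\mathrm{const}\cdot h^{\zeta(s)}\qquad(1\le s<\alpha).\tag{21}
$$

Cell masses at finite $J$ are conditional expectations of the limiting ones. By Jensen's inequality, the constant in (21) can thus be taken independent of $J$. Since $\ln^n(1+z)\le\mathrm{const}\cdot z^s$ for $0<s\le n$, we get $\langle\xi\rangle=O(h)$ and $\langle H\xi^n\rangle\le\mathrm{const}\cdot h^{\zeta(\min\{n,s_*\})}$.

For the reverse bound take $0<s<\min\{n,s_*\}$. One of the strips contains a cell $c$ lying $k$ generations below its block $C$, with $2^{-k}$ comparable to $h$. Require that the weights down to the block generation lie in $[1,2]$, and that the $Z$-factors of $c$ and of all blocks other than $C$ lie in $[K^{-1},K]$. Require also that

$$
1\le e^{k\sigma^2(s_*-s)}\,\frac{w(c)}{w(C)}\le2,\qquad\mu(C\setminus c)\le Kw(C).
$$

By the Gaussian law of $\ln w$ and by (10), this event has probability at least $h^{s^2/\alpha+o(1)}$. On it $G$ and $\ln M$ are bounded, so $H$ is bounded below. Also $\xi\ge\mu(c)/M\ge\mathrm{const}\cdot h^{2(s_*-s)/\alpha}$. Thus

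$$
\langle H\xi^n\rangle\ge h^{[s^2+2n(s_*-s)]/\alpha+o(1)} .\tag{22}
$$

As $s\uparrow\min\{n,s_*\}$, the exponent tends to $\zeta(\min\{n,s_*\})$. For $n\ge2$ this is smaller than $n$, so subtracting $\langle\xi\rangle=O(h)$ from $\xi\ge0$ does not affect the leading order. This proves (7).

**Step four** yields the drift and the correlation. It uses the size-biasing of Kahane and Peyrière [3]. To *mark* a point $u$ means to multiply the weights of all cells containing $u$ by $e^{\sigma^2}$. We indicate marks by superscripts. Let $N(u,u')$ be the number of cells containing both $u$ and $u'$. The identity $\langle qf(q)\rangle=\langle f(e^{\sigma^2}q)\rangle$ gives, at fixed $x$,

$$
\langle\Phi\,\mu(du)\rangle=\langle\Phi^u\rangle\,du,\qquad
\langle\Phi\,\mu(du)\mu(du')\rangle=e^{\sigma^2N(u,u')}\langle\Phi^{u,u'}\rangle\,du\,du' .\tag{23}
$$

This is immediate when $\Phi$ depends on finitely many weights, and it extends by a monotone class argument. The diagonal does not contribute because $\mu$ has no atoms.

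Marked averages are continuous in the positions of the marks. Suppose that $m<s_*$ marks lie in one cell of generation $k$. Moving them inside this cell changes the measure only there. Apart from the marks, the cell is a union of unmarked cells, at most $m$ per generation. For small $\theta>0$, the moment of order $\theta$ of its marked mass is therefore at most

$$
m\sum_{i>k}e^{-i\sigma^2\theta(s_*-m-\theta/2)},
$$

which tends to zero as $k\to\infty$. So the marked window mass converges in probability when the marks approach a non-dyadic point. Marks only increase $M$, and $M$ has all negative moments. The marked averages of $1/M$, $\bar y/M$, $H/M$ and $H/M^2$ consequently converge, and they are bounded uniformly in $x$. The condition $m<s_*$ always holds for one mark, and it holds for two marks when $\alpha>3$.

For $1<s<\min\{2,s_*\}$ we have $0\le\xi-B/M\le(B/M')^s$. By (21), replacing $\xi$ with $B/M$ causes an error $o(h)$ in the mean. By Hölder's inequality this remains true after multiplication with $\bar y$, which has all moments. The strips have total length $rh+o(h)$, and the two edges are equivalent by reflection. From (23),

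$$
\lim_{h\downarrow0}h^{-1}\langle\Phi\,\xi\rangle=\langle\Phi/\bar\varepsilon\rangle^*\qquad\text{for }\Phi=1,\ H,\ \bar y .\tag{24}
$$

In the starred ensemble $G$ has mean $\sigma^2/4$ and is still independent of $\bar y-G$. Using $\phi(z-\sigma^2/4)=\phi(z)e^{z-\sigma^2/8}$, we find $\langle H/\bar\varepsilon\rangle^*=e^{-y-\langle\ln\bar\varepsilon\rangle}p^*(y)$. With (20) this proves (8).

For (9), put $B_+=M(r+2\delta)-M$ and $B_-=M-M(r-2\delta)$. Up to a common sign and additive constants, $\Delta_\pm$ equal $\xi_+=\ln(1+B_+/M)$ and $\xi_-=-\ln(1-B_-/M)$. Let $z=(B_++B_-)/M(r-2\delta)$. Any product $\xi_a\xi_b$ with $a,b\in\{+,-\}$ differs from $B_aB_b/M^2$ by at most $2\min\{z^2,z^3\}$. By (21) with $2<s<\min\{3,s_*\}$, this error has mean $o(\delta^{\zeta(2)})$.

Products of conditional means are $O(\delta^2)$. By (23), so are the contributions of two points at opposite edges. Both are negligible, since $\zeta(2)=2-2/\alpha$. What remains are pairs $u,u'$ near the same edge, say $x_+$.

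Put $\rho=|u-u'|$. Then $e^{\sigma^2N}\le\rho^{-2/\alpha}$, which is integrable. By dominated convergence we may replace $\langle(H/M^2)^{u,u'}\rangle$ with its limit $A(x)>0$, in which both marks sit at $x_+$. Next write

$$
e^{\sigma^2N}=1+(1-e^{-\sigma^2})\sum_{k\ge1}e^{k\sigma^2}\chi_k ,
$$

where $\chi_k$ indicates that $u$ and $u'$ share a cell of generation $k$. At fixed offsets from $x_+$, $\chi_k$ is $2^{-k}$-periodic in $x$ with mean $(1-2^k\rho)_+$. Hence $\int\chi_kA\,dx$ differs from $(1-2^k\rho)_+\int A\,dx$ by at most the $L^1$ distance between $A$ and its generation-$k$ cell averages. This distance tends to zero as $k\to\infty$, and $\chi_k=0$ once $2^k\rho\ge1$. Consequently

$$
\int e^{\sigma^2N}A\,dx=\Gamma(\rho)\int A\,dx+o(\rho^{-2/\alpha}),\qquad
\Gamma(\rho)=(1-e^{-\sigma^2})\sum_{k\in\mathbb Z}e^{k\sigma^2}(1-2^k\rho)_+ .\tag{25}
$$

The kernel obeys $\Gamma(2\rho)=e^{-\sigma^2}\Gamma(\rho)$ exactly. So $\Psi(\delta)=\int_0^\delta\!\int_0^\delta\Gamma(|u-u'|)\,du\,du'$ is comparable to $\delta^{\zeta(2)}$ and satisfies $\Psi(2\delta)=4e^{-\sigma^2}\Psi(\delta)$. To leading order, and up to a common positive factor, both conditional variances equal $\Psi(\delta)$. The covariance equals $\frac12\Psi(2\delta)-\Psi(\delta)$. Their ratio is (9).

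We can now return to the fits (4). The drift (8) is bounded above in $y$, so it cannot be exactly linear with a non-zero slope. It does have a least-squares slope. Put $V(l)=\langle\bar y^2\rangle$ and $\gamma_h=\langle\bar yD_h^{(1)}\rangle/V$. Expanding $\bar y(l+h)^2$ and using (21) and (24) gives

$$
\gamma_h+\frac{\langle D_h^{(2)}\rangle}{V}=\frac{V(l+h)-V(l)}{2hV}\ \longrightarrow\ \gamma_0=-\frac{\langle\bar y/\bar\varepsilon\rangle^*}{V}\qquad(h\downarrow0).\tag{26}
$$

At a finite step, the growth of the variance is shared between drift and apparent diffusion. In the limit the drift carries all of it.

For weak intermittency $\gamma_0$ is explicit. The mean of $N(u,u')$ over $x$ is $\sum_{k\ge1}(1-2^k\rho)_+$. Let $a$ be its average over two uniform points of the window, and $a^*$ its average with one point held at the edge. At $r=2^{-j}$, summing geometric series gives

$$
a=j+\tfrac29+\tfrac23\,2^{-j},\qquad a^*=j-\tfrac12+2^{-j}.
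$$

The moment $\langle\bar\varepsilon^m\rangle$ is the window average of $\exp[\sigma^2\sum_{i<i'}N(u_i,u_{i'})]$. For $m\le4$ it equals $1+\sigma^2\binom m2a+O(\sigma^4)$, and the star adds $\sigma^2ma^*$. In both ensembles $\bar\varepsilon-1$ therefore has second moment $\sigma^2a+O(\sigma^4)$ and fourth moment $O(\sigma^4)$.

The negative moments stay bounded as $\sigma\to0$. This follows from Jensen's inequality, since raising $\sigma$ multiplies each weight by an independent factor of mean one. Second-order Taylor expansion about $\bar\varepsilon=1$, with Hölder's inequality for the remainder, then gives $V=\sigma^2a+O(\sigma^3)$ and $\langle\bar y/\bar\varepsilon\rangle^*=\sigma^2(a^*-a)+O(\sigma^3)$. Hence

$$
\lim_{\sigma\to0}\gamma_0=1-\frac{a^*}{a}=\frac{13-6\cdot2^{-j}}{18j+4+12\cdot2^{-j}} .\tag{27}
$$

Because (21) is uniform in $J$, the value $D\approx0.04$ in (4) cannot be the small-step limit at any cascade depth. We therefore read the fits of [6] as finite-step estimates and insert them into the left side of (26). Table 1 shows agreement with (27) to about 4% at all six scales, with no adjustable parameter. This comparison is only a consistency check, since it uses $V\approx\sigma^2a$ and neglects the step dependence of the difference quotient in (26).

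In conclusion, coarse-graining and random placement do generate a drift, as Cleve and Greiner observed, and (8) gives it exactly. They also remove the diffusion term and destroy the Markov property of the bare cascade. Neither a larger step nor a longer finite history restores it, so the model has no Markov-Einstein length in the exact sense. An Ornstein-Uhlenbeck process may still be a useful approximation at a fixed finite step, because (5) and (6) do not say that the error there is large. Our results concern the cascade model only, but the exponents (7) and the correlation (9) can be tested on measured dissipation records.

**Table 1.** Drift slope $\gamma$ and diffusion constant $D$ from Table 1a of [6] ($\sigma=0.42$), their combination according to (26), and the closed form (27).

| $j$ | $\gamma$ | $D$ | $\sigma^2a$ | $\gamma+D/(\sigma^2a)$ | Eq. (27) |
|---|---|---|---|---|---|
| 0 | 0.154 | 0.042 | 0.157 | 0.422 | 0.438 |
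| 1 | 0.193 | 0.042 | 0.274 | 0.346 | 0.357 |
| 2 | 0.163 | 0.040 | 0.421 | 0.258 | 0.267 |
| 3 | 0.133 | 0.040 | 0.583 | 0.202 | 0.206 |
| 4 | 0.105 | 0.040 | 0.752 | 0.158 | 0.164 |
| 5 | 0.084 | 0.043 | 0.925 | 0.130 | 0.136 |

---

[1] E. A. Novikov, J. Appl. Math. Mech. **35**, 231 (1971).

[2] B. B. Mandelbrot, J. Fluid Mech. **62**, 331 (1974).

[3] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[4] A. Naert, R. Friedrich and J. Peinke, Phys. Rev. E **56**, 6719 (1997).

[5] P. Marcq and A. Naert, Physica D **124**, 368 (1998).

[6] J. Cleve and M. Greiner, Phys. Lett. A **273**, 104 (2000); arXiv:nlin/0003044.

[7] F. G. Schmitt, Eur. Phys. J. B **34**, 85 (2003); arXiv:cond-mat/0305655.

[8] J. Cleve, J. Schmiegel and M. Greiner, Eur. Phys. J. B **63**, 109 (2008).

[9] S. Lück, C. Renner, J. Peinke and R. Friedrich, Phys. Lett. A **359**, 335 (2006).

[10] Y. S. Ju, arXiv:2604.23962 (2026).

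[11] G. M. Molchan, Commun. Math. Phys. **179**, 681 (1996); J. Barral, Probab. Theory Relat. Fields **113**, 535 (1999).

[12] Y. Guivarc'h, Ann. Inst. H. Poincaré Probab. Statist. **26**, 261 (1990).

[13] J. Barral and X. Jin, Probab. Theory Relat. Fields **160**, 521 (2014).
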